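# A short proof of the BMO estimate for nondivergence operators with VLMO coefficients on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramanti and Fanciullo proved interior $BMO\cap L^p$ estimates for $L=\sum a_{ij}X_iX_j$ on a Carnot group when the coefficients have vanishing logarithmic mean oscillation. We derive their theorem from one oscillation inequality for constant coefficients. This inequality is stable under perturbation of the matrix, so compactness makes it uniform over the ellipticity class. The proof needs no information on how the fundamental solution depends on the matrix, and uses no commutators or spherical harmonics.

## 1. The result

### Notation

Let $G=\mathbb R^N$ be a Carnot group with dilations $D_r$ and homogeneous dimension $Q\ge3$. Let $X_1,\dots,X_q$ be its left invariant generators, with $X_i=\partial_{x_i}$ at the origin. Balls are taken in the control distance $d$, and $\theta B$ is the ball concentric with $B$ with $\theta$ times its radius. The distance is left invariant and $1$-homogeneous, Lebesgue measure is bi-invariant, and $|B(x,r)|=r^Q|B(0,1)|$.

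Write $X^0u=u$, $Xu=(X_iu)_i$ and $X^2u=(X_iX_ju)_{i,j}$. The space $S^{2,p}(U)$ consists of those $u$ for which all three lie in $L^p(U)$. For a scalar, vector or matrix function $g$ with mean $g_E$ on $E$, put
$$
\|g\|_{s,E}=\Big(\frac1{|E|}\int_E|g|^s\Big)^{1/s},\qquad \operatorname{osc}_s(g,E)=\|g-g_E\|_{s,E}.
$$
We have $\operatorname{osc}_s(g,E)\le2\|g-c\|_{s,E}$ for every constant $c$. Hence
$$
\operatorname{osc}_s(g,E)\le 2\,\frac{|F|}{|E|}\operatorname{osc}_s(g,F)\qquad\text{if }E\subset F. \tag{1}
$$

Let $[g]_U$ be the supremum of $\operatorname{osc}_1(g,B)$ over balls $B\subset U$. Let $[g]_{U',U}$ be the same supremum over those balls whose centre is in $U'$. These are the seminorms of $BMO_{loc}(U)$ and $BMO_{loc}(U',U)$ in [BF]. As there, $S^{2,p,*}_{loc}(U)$ consists of the $u\in S^{2,p}(U)$ with $[X^ju]_U<\infty$ for $j=0,1,2$.

Fix $0<\Lambda\le1$. Let $\mathcal E$ be the compact convex set of symmetric $q\times q$ matrices with eigenvalues in $[\Lambda,\Lambda^{-1}]$. Fix a bounded domain $\Omega$ and a measurable map $a:\Omega\to\mathcal E$. With $A:Z=\sum A_{ij}Z_{ij}$, set
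$$
Lu=a:X^2u,\qquad L_Au=A:X^2u\quad(A\in\mathcal E).
$$
Coefficients in $VLMO_{loc}(\Omega)$ satisfy
$$
\eta(R):=\sup_{B(x,r)\subset\Omega,\ r\le R}\Big(1+\log\frac{\operatorname{diam}\Omega}{r}\Big)\operatorname{osc}_1(a,B(x,r))\longrightarrow0\quad\text{as }R\to0 .
$$

### Statement

**Theorem 1.** *Let $1<p<\infty$. There is $\delta=\delta(G,\Lambda,p)>0$ with the following property. Suppose that, for some $R>0$, every ball $B\subset\Omega$ of radius $r\le R$ satisfies*
$$
\operatorname{osc}_1(a,B)\le\frac{\delta}{\ell(r)},\qquad \ell(r):=1+\log\frac Rr. \tag{H}
$$
*Then for all open sets $\Omega_1\Subset\Omega_2\Subset\Omega$ and all $u\in S^{2,p,*}_{loc}(\Omega)$,*
$$
\sum_{j=0}^2\Big(\|X^ju\|_{L^p(\Omega_2)}+[X^ju]_{\Omega_1,\Omega_2}\Big)\le C\Big(\|Lu\|_{L^p(\Omega)}+[Lu]_{\Omega_2}+\|u\|_{L^p(\Omega)}\Big), \tag{2}
$$
*where $C$ depends only on $G,\Lambda,p,R$ and the three sets.*

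If $a\in VLMO_{loc}(\Omega)$, then (H) holds for any $R\le\operatorname{diam}\Omega$ with $\eta(R)\le\delta$. Also $[Lu]_{\Omega_2}\le[Lu]_{\Omega_2,\Omega}$. Thus (2) gives the main theorem of Bramanti and Fanciullo [BF, Theorem 2.10]:
$$
\|u\|_{S^{2,p,*}_{loc}(\Omega_1,\Omega_2)}\le C\Big(\|Lu\|_{BMO^p_{loc}(\Omega_2,\Omega)}+\|u\|_{BMO^p_{loc}(\Omega_2,\Omega)}\Big).
$$
Here the left side is that of (2), and $\|g\|_{BMO^p_{loc}(\Omega_2,\Omega)}=\|g\|_{L^p(\Omega)}+[g]_{\Omega_2,\Omega}$. The consequence appended to their theorem is treated in Section 6.

### Previous work

The $L^p$ estimate for $VMO$ coefficients is due to Bramanti and Brandolini [BB1]. They also proved $BMO$ estimates for coefficients with a suitable modulus of continuity [BB2].

For $VLMO$ coefficients on Carnot groups, the only proof I know is that of [BF]. It expands the second derivatives of the fundamental solution $\Gamma_A$ of $L_A$ in spherical harmonics, and proves local singular integral, multiplier and commutator theorems on $BMO$. Summing the expansion requires derivatives of $\Gamma_A$ of high order to be Lipschitz in $A$. This is obtained from Gaussian heat kernel bounds, automorphisms of free groups and lifting. The proof also imports the $L^p$ theory of [BB1] and a $BMO$ interpolation inequality from [BB2].

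We use instead Campanato's method of comparing mean oscillations [C]. For Euclidean systems with $VLMO$ coefficients this goes back to Acquistapace [A] and Huang [H]; see Nguyen [N] for small, rather than vanishing, logarithmic oscillation. Bramanti and Toschi [BT] reproved the $L^p$ estimate on Carnot groups by Krylov's sharp function method [K], using bounds on $\Gamma_A$ and subelliptic estimates that are uniform in $A$. Biagi and Bramanti [BiB] obtain sharp function bounds from the representation formula for the frozen operator.

### What is new

The contribution is the proof. Lemma 2 below has the *same* oscillation on both sides. It can therefore be proved for one matrix at a time and then made uniform by a finite covering of $\mathcal E$. The $BMO$ estimate follows by one absorption argument. The $L^p$ estimate follows from the same lemma, so no result on variable coefficients is quoted.

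Theorem 1 is also slightly stronger than the result of [BF]: the logarithmic oscillation need only be small, and no $BMO$ seminorm of $u$ appears on the right. The compactness argument does not give explicit constants.

## 2. Standard tools

We use four classical facts. In (P) and (JN), $\lambda=\lambda(G)\ge1$ is a fixed constant, $B$ is a ball of radius $r$, $1\le s<\infty$, and $C=C(G,s)$.

**(P) Poincaré inequality** [J]. If $g,Xg\in L^s(\lambda B)$, then $\operatorname{osc}_s(g,B)\le Cr\|Xg\|_{s,\lambda B}$.

**(JN) John–Nirenberg inequality** (see [ABKY]). We have $\operatorname{osc}_s(g,B)\le C[g]_{\lambda B}$.

**(M) Hardy–Littlewood and Fefferman–Stein inequalities** (see [DK, Theorems 2.2 and 2.3]). Put $M_\sigma g(x)=\sup_{B\ni x}\|g\|_{\sigma,B}$ and $g^\#(x)=\sup_{B\ni x}\operatorname{osc}_1(g,B)$. If $1\le\sigma<p<\infty$ and $g\in L^p(G)$, then
$$
\|M_\sigma g\|_{L^p}\le C\|g\|_{L^p},\qquad \|g\|_{L^p}\le C\|g^\#\|_{L^p}.
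$$

**(F) Folland's theorem for a single sub-Laplacian** [F, §1, Theorem 2.1 and Corollary 2.8]. Fix $A\in\mathcal E$ and $1<s<\infty$. There is a bounded linear map $T_A:L^s(G)\to L^s(G;\mathbb R^{q\times q})$ such that
$$
X^2v=T_AL_Av\qquad\text{for compactly supported }v\in S^{2,s}(G).
$$
There is a kernel $k_A$, smooth on $G\setminus\{0\}$, such that for compactly supported $g\in L^s$,
$$
T_Ag(x)=\int k_A(y^{-1}x)\,g(y)\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}g.
$$

Folland's theorem applies because $L_A$ is the sum of the squares of the generators $\sum_j(A^{1/2})_{ij}X_j$. The operator $T_A$ is convolution with the distribution $X^2\Gamma_A$. *We assume nothing about the dependence of $T_A$ or $k_A$ on $A$.*

As usual, statements for smooth functions pass to Sobolev functions by group mollification, since $X_i(\varphi*v)=\varphi*X_iv$.

We record one consequence of (H) and (JN). If $B$ has radius $r\le R/\lambda$ and $\lambda B\subset\Omega$, then $[a]_{\lambda B}\le\delta/\ell(\lambda r)$. Since $\ell(r)\le(1+\log\lambda)\ell(\lambda r)$,
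$$
\operatorname{osc}_t(a,B)\le C(G,t)\,\frac{\delta}{\ell(r)}\qquad(1\le t<\infty). \tag{3}
$$

## 3. The oscillation inequality

**Lemma 2.** *Let $1<s<\infty$ and $0<\varepsilon<1$. There are $\theta\in(0,1)$ and $K\ge1$, depending only on $G,\Lambda,s,\varepsilon$, such that*
$$
\operatorname{osc}_s(X^2u,\theta B)\le\varepsilon\operatorname{osc}_s(X^2u,B)+K\operatorname{osc}_s(L_Au,B) \tag{4}
$$
*for every $A\in\mathcal E$, every ball $B$ and every $u\in S^{2,s}(B)$.*

**Proof.** *Step 1: normalization.* Write $B_r=B(0,r)$. Replacing $u(x)$ by $r^{-2}u(x_0D_rx)$ for suitable $x_0$ and $r$, we may take $B=B_{3\lambda^2}$.

If $P$ is a polynomial of weighted degree at most $2$, then $X^2P$ is a constant matrix. Let $V$ be the vector space of these matrices. We claim that $(X^2u)_B\in V$.

Let $Z\perp V$ and put $Y=\sum Z_{ij}X_iX_j$. This operator kills the monomials of weighted degree at most $2$. By homogeneity, it sends every other monomial to a function vanishing at $0$. So all coefficients of $Y$ vanish at $0$, and $Y=0$ by left invariance. Hence $Z:(X^2u)_B=0$, which proves the claim.

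Subtracting such a polynomial from $u$ changes no term of (4). We subtract one with $X^2P=(X^2u)_B$, then a linear combination of $x_1,\dots,x_q$ (for which $X_ix_j=\delta_{ij}$), and then a constant, to arrange
$$
(X^2u)_B=0,\qquad (Xu)_{B_{3\lambda}}=0,\qquad u_{B_3}=0.
$$
Then $(L_Au)_B=0$ as well. Two applications of (P) give
$$
\|u\|_{s,B_3}+\|Xu\|_{s,B_3}\le C\|X^2u\|_{s,B}. \tag{5}
$$

*Step 2: one matrix.* Fix $A$. The constants $C_A$ may depend on $A$ in any way. Fix $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then
$$
L_A(\zeta u)=\zeta L_Au+g,\qquad g=2\sum A_{ij}X_i\zeta\,X_ju+uL_A\zeta .
$$
By (F), $X^2u=T_A(\zeta L_Au)+T_Ag$ on $B_1$.

The function $g$ vanishes outside $B_3\setminus B_2$, and $Xk_A$ is bounded on the compact set $\{1\le d(0,\cdot)\le4\}$. Differentiating under the integral and using (5), we get
$$
\sup_{B_1}|XT_Ag|\le C_A\|g\|_{L^1}\le C_A\|X^2u\|_{s,B}.
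$$
Let $\theta\le\theta_0:=1/(3\lambda^3)$, so that $\lambda\theta B\subset B_1$. On $\theta B$, apply (P) to $T_Ag$ and the $L^s$ bound for $T_A$ to $T_A(\zeta L_Au)$. Since $X^2u$ and $L_Au$ have mean zero on $B$, the result is
$$
\operatorname{osc}_s(X^2u,\theta B)\le C_A\theta\operatorname{osc}_s(X^2u,B)+C_A\theta^{-Q}\operatorname{osc}_s(L_Au,B). \tag{6}
$$
By Step 1, this holds for every ball $B$ and every $u\in S^{2,s}(B)$.

*Step 3: all matrices.* Choose an integer $m_A$ such that $\theta_A=2^{-m_A}\le\theta_0$ and $C_A\theta_A\le\varepsilon/2$. Put $K_A=C_A\theta_A^{-Q}$. For any $A'\in\mathcal E$,
$$
\operatorname{osc}_s(L_Au,B)\le\operatorname{osc}_s(L_{A'}u,B)+|A-A'|\operatorname{osc}_s(X^2u,B).
$$
So (6) gives (4), with constants $\theta_A$ and $K_A$, for every $A'$ with $|A'-A|<\varepsilon/(2K_A)$. Finitely many of these neighbourhoods cover $\mathcal E$.

It remains to find a common $\theta$. Suppose (4) holds for a given matrix with constants $(\theta,K)$. Apply it on $B,\theta B,\dots,\theta^{n-1}B$, and use (1) and $\varepsilon<1$. This shows that it also holds with constants $(\theta^n,2nK\theta^{-nQ})$. We may therefore take $\theta=2^{-m}$, where $m$ is a common multiple of the finitely many $m_A$, and take the largest of the resulting constants $K$. ∎

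## 4. The BMO estimate

We freeze the coefficients at their mean $a_B$. The error is $(a-a_B):X^2u$. On a ball of radius $r$, the first factor has size $\delta/\ell(r)$ and the second grows at most like $\ell(r)$, so the error can be absorbed.

**Proposition 3.** *If (H) holds with $\delta\le\delta_1(G,\Lambda)$, then every $u\in S^{2,p,*}_{loc}(\Omega)$ satisfies*
$$
\sum_{j=0}^2[X^ju]_{\Omega_1,\Omega_2}\le C\Big([Lu]_{\Omega_2}+\sum_{j=0}^2\|X^ju\|_{L^1(\Omega_2)}\Big).
$$

**Proof.** Write $U=\Omega_2$. We localize with the $1$-Lipschitz weight $\rho(x)=\min\{R,d(x,G\setminus U)\}$. Define
$$
\mathcal N(g)=\|g\|_{L^1(U)}+\sup_{x\in U,\ 0<r\le\rho(x)}\rho(x)^Q\operatorname{osc}_1(g,B(x,r)).
$$
By hypothesis, $\mathcal N(X^ju)<\infty$ for $j=0,1,2$. Below, $x\in U$, $\rho=\rho(x)$ and $B=B(x,r)\subset U$.

*Step 1: bounds on one ball.* For large balls we use the trivial bound
$$
\rho^Q\operatorname{osc}_1(g,B)\le C(\rho/r)^Q\|g\|_{L^1(U)}. \tag{7}
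$$
For $r\le\rho/(2\lambda)$ we claim that, with $C=C(G)$,
$$
\rho^Q\operatorname{osc}_4(g,B)\le C\mathcal N(g),\qquad \rho^Q\|g\|_{4,B}\le C\ell(r)\mathcal N(g). \tag{8}
$$
Every ball $B(y,r')\subset\lambda B$ has $r'\le\rho/2\le\rho(y)$. So $[g]_{\lambda B}\le(2/\rho)^Q\mathcal N(g)$, and (JN) gives the first bound.

For the second, pass from $B$ to $B(x,\rho)$ in at most $2\ell(r)$ steps, each of which at most doubles the radius. Each step changes the mean of $g$ by at most $(2/\rho)^Q\mathcal N(g)$. The last mean has size at most $C\rho^{-Q}\|g\|_{L^1(U)}$. Thus $\rho^Q|g_B|\le C\ell(r)\mathcal N(g)$, and (8) follows.

*Step 2: second derivatives.* Let $r\le\rho/(2\lambda)$ and $A=a_B\in\mathcal E$. By (8), $u\in S^{2,2}(B)$. Since $L_Au=Lu-(a-a_B):X^2u$, Hölder's inequality, (JN), (3) and (8) give
$$
\begin{aligned}
\operatorname{osc}_2(L_Au,B)&\le\operatorname{osc}_2(Lu,B)+2\operatorname{osc}_4(a,B)\,\|X^2u\|_{4,B}\\
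&\le C[Lu]_U+C\delta\rho^{-Q}\mathcal N(X^2u).
\end{aligned}
$$
Lemma 2 with $s=2$, together with the first bound in (8), now gives
$$
\rho^Q\operatorname{osc}_1(X^2u,\theta B)\le C_1(\varepsilon+K\delta)\,\mathcal N(X^2u)+C_1KR^Q[Lu]_U,
$$
where $C_1\ge1$ depends only on $G$.

Choose $\varepsilon=1/(4C_1)$. This fixes $\theta$ and $K$. Put $\delta_1=1/(4C_1K)$. The last inequality handles all radii up to $\theta\rho/(2\lambda)$, and (7) handles the larger ones. Taking the supremum,
$$
\mathcal N(X^2u)\le\tfrac12\mathcal N(X^2u)+C\big([Lu]_U+\|X^2u\|_{L^1(U)}\big).
$$
Since $\mathcal N(X^2u)$ is finite, the first term on the right can be absorbed.

*Step 3: lower derivatives.* Let $g=Xu$ or $g=u$. For $r\le\rho/(2\lambda^2)$, (P) and (8) give
$$
\rho^Q\operatorname{osc}_1(g,B)\le Cr\rho^Q\|Xg\|_{1,\lambda B}\le Cr\ell(r)\mathcal N(Xg)\le CR\,\mathcal N(Xg).
$$
With (7), this yields $\mathcal N(g)\le C\big(\mathcal N(Xg)+\|g\|_{L^1(U)}\big)$. So all three quantities $\mathcal N(X^ju)$ obey the required bound.

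Finally, $\rho$ is bounded below on $\Omega_1$ by a positive constant. Using the definition of $\mathcal N$ for $r\le\rho$ and (7) for $r>\rho$, we get $[X^ju]_{\Omega_1,\Omega_2}\le C\mathcal N(X^ju)$. ∎

## 5. The $L^p$ estimate

In [BF] this estimate is quoted from [BB1]. For completeness we derive it from Lemma 2, by Krylov's argument [K] and the usual removal of a cutoff.

**Proposition 4.** *If (H) holds with $\delta\le\delta_2(G,\Lambda,p)$, then every $u\in S^{2,p}(\Omega)$ satisfies*
$$
\sum_{j=0}^2\|X^ju\|_{L^p(\Omega_2)}\le CF,\qquad F:=\|Lu\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}.
$$

**Proof.** Let $r_0=\min\{R,d(\Omega_2,G\setminus\Omega)\}/(\lambda+2)$. Fix $x_0\in\overline{\Omega_2}$ and put $B_0=B(x_0,r_0)$. Fix exponents $1<s<\sigma<p$ and $t$, depending only on $p$, with $1/s=1/\sigma+1/t$.

*Step 1: compact support.* For every ball $B\subset G$ there is $A\in\mathcal E$ with
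$$
\|(a-A)\mathbf 1_{B_0}\|_{t,B}\le C\delta.
$$
Indeed, if $B$ meets $B_0$ and has radius at most $r_0$, then $\lambda B\subset\Omega$, and we take $A=a_B$ and use (3). Otherwise $B$ misses $B_0$ or $|B|\ge|B_0|$, and we take $A=a_{B_0}$ and use (3) on $B_0$.

Let $v\in S^{2,p}(G)$ have compact support in $B_0$, and extend $Lv$ by zero. Lemma 2 with this $A$, and Hölder's inequality, give
$$
\operatorname{osc}_1(X^2v,\theta B)\le(2\varepsilon+CK\delta)\|X^2v\|_{\sigma,B}+2K\|Lv\|_{\sigma,B}.
$$
Hence $(X^2v)^\#\le(2\varepsilon+CK\delta)M_\sigma(X^2v)+2KM_\sigma(Lv)$. By (M),
$$
\|X^2v\|_{L^p}\le C_2(\varepsilon+K\delta)\|X^2v\|_{L^p}+C_2K\|Lv\|_{L^p},
$$
with $C_2=C_2(G,p)\ge1$. Choosing $\varepsilon=1/(4C_2)$ and then $\delta_2=1/(4C_2K)$, we obtain
$$
\|X^2v\|_{L^p}\le C\|Lv\|_{L^p}. \tag{9}
$$

*Step 2: general $u$.* Write $\|\cdot\|_{(\tau)}$ for the norm of $L^p(B(x_0,\tau))$, and put
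$$
S=\sup_{0<\tau<r_0}(r_0-\tau)^2\|X^2u\|_{(\tau)}<\infty .
$$
Fix $\tau$ and let $h=(r_0-\tau)/3$. Convolve the indicator of $B(x_0,\tau+h/2)$ on the right with a mollifier at scale $h/4$. This gives $\zeta\in C_c^\infty(B(x_0,\tau+h))$ with $\zeta=1$ on $B(x_0,\tau)$ and $|X^j\zeta|\le Ch^{-j}$. By (9) for $v=\zeta u$,
$$
h^2\|X^2u\|_{(\tau)}\le C\big(F+h\|Xu\|_{(\tau+h)}\big). \tag{10}
$$

Taylor's formula along $X_i$ reads
$$
bX_iu(x)=u(x\exp bX_i)-u(x)-\int_0^b(b-\xi)\,X_i^2u(x\exp\xi X_i)\,d\xi .
$$
The map $x\mapsto x\exp\xi X_i$ preserves measure and moves points by at most $|\xi|$. Taking $b=\gamma h$ with $0<\gamma\le1$, we get
$$
h\|Xu\|_{(\tau+h)}\le C\big(\gamma h^2\|X^2u\|_{(\tau+2h)}+\gamma^{-1}F\big)\le C(\gamma S+\gamma^{-1}F). \tag{11}
$$

By (10) and (11), $S\le C(\gamma S+\gamma^{-1}F)$. A small $\gamma$ gives $S\le CF$. Together with (11), this bounds $X^2u$ and $Xu$ in $L^p(\frac12B_0)$. Finitely many such balls cover $\overline{\Omega_2}$. ∎

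**Proof of Theorem 1.** Take $\delta=\min\{\delta_1,\delta_2\}$. Proposition 4 bounds the $L^p$ norms in (2), and hence also the $L^1$ norms in Proposition 3. ∎

## 6. Norms on $\Omega_1$ alone

Let $\|g\|_{BMO^p_{loc}(U)}=\|g\|_{L^p(U)}+[g]_U$. We have $[g]_{\Omega_1}\le[g]_{\Omega_1,\Omega_2}$ and $[Lu]_{\Omega_2}\le[Lu]_\Omega$. So for every $\Omega_1\Subset\Omega$, (2) gives the estimate in the abstract of [BF]:
$$
\sum_{j=0}^2\|X^ju\|_{BMO^p_{loc}(\Omega_1)}\le C\big(\|Lu\|_{BMO^p_{loc}(\Omega)}+\|u\|_{BMO^p_{loc}(\Omega)}\big). \tag{12}
$$

In the arXiv version of [BF], the last display of Theorem 2.10 is (12) without the subscript "loc" on the left. Read literally, it replaces $[g]_{\Omega_1}$ by
$$
\sup_{x\in\Omega_1,\ r>0}\operatorname{osc}_1(g,B(x,r)\cap\Omega_1).
$$
This version holds when $\Omega_1$ is *regular*, as assumed in [BF, Theorem 5.3]. Regularity means that $|B(x,r)\cap\Omega_1|\ge\kappa|B(x,r)|$ for some $\kappa>0$, all $x\in\Omega_1$ and all $r<\operatorname{diam}\Omega_1$.

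To see this, fix $0<r_1<\min\{\operatorname{diam}\Omega_1,\,d(\Omega_1,G\setminus\Omega_2)\}$. For $r\le r_1$, the oscillation above is at most $2\kappa^{-1}[g]_{\Omega_1,\Omega_2}$, by (1). For $r>r_1$, it is at most $C\|g\|_{L^1(\Omega_1)}$. Now apply (2).

For arbitrary $\Omega_1$ the literal version is false, so the display must then be read as (12). Take $G=\mathbb R^3$, $L=\Delta$, $\Omega=B(0,1)$ and
$$
u=\tfrac12x_1^2\log|x_1|-\tfrac34x_1^2 .
$$
The only nonzero second derivative is $\log|x_1|\in BMO(\mathbb R^3)$. Thus $u\in S^{2,p,*}_{loc}(\Omega)$ and the right side of (12) is finite.

For $k\ge5$, let $E_k$ and $E_k'$ be the balls of radius $4^{-k}$ about $z_k=(0,2^{-k},0)$ and $z_k'=(2^{-k-3},2^{-k},0)$. Both lie in $W_k=B(z_k,2^{-k-2})$, and the $W_k$ are disjoint. Form a domain $\Omega_1$ by joining all the $E_k,E_k'$ with tubes along the segments $[z_k,z_k']$ and $[z_k,z_{k+1}]$, so thin that $|W_k\cap\Omega_1|\le3|E_k|$. We have $|x_1|\le4^{-k}$ on $E_k$ and $|x_1|\ge2^{-k-4}$ on $E_k'$. Therefore
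$$
\operatorname{osc}_1(\log|x_1|,\,W_k\cap\Omega_1)\ge\tfrac13(k-4)\log2\longrightarrow\infty .
$$

## References

[ABKY] D. Aalto, L. Berkovits, O. E. Kansanen, H. Yue, *John–Nirenberg lemmas for a doubling measure*, Studia Math. 204 (2011), 21–37.

[A] P. Acquistapace, *On BMO regularity for linear elliptic systems*, Ann. Mat. Pura Appl. 161 (1992), 231–269.

[BiB] S. Biagi, M. Bramanti, *Global Sobolev regularity for nonvariational operators built with homogeneous Hörmander vector fields*, arXiv:2312.15367.

[BB1] M. Bramanti, L. Brandolini, *$L^p$-estimates for uniformly hypoelliptic operators with discontinuous coefficients on homogeneous groups*, Rend. Sem. Mat. Univ. Politec. Torino 58 (2000), 389–433.

[BB2] M. Bramanti, L. Brandolini, *Estimates of BMO type for singular integrals on spaces of homogeneous type and applications to hypoelliptic PDEs*, Rev. Mat. Iberoamericana 21 (2005), 511–556.

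[BF] M. Bramanti, M. S. Fanciullo, *BMO estimates for nonvariational operators with discontinuous coefficients structured on Hörmander's vector fields on Carnot groups*, arXiv:1209.3601.

[BT] M. Bramanti, M. Toschi, *The sharp maximal function approach to $L^p$ estimates for operators structured on Hörmander's vector fields*, arXiv:1511.03536.

[C] S. Campanato, *Equazioni ellittiche del II° ordine e spazi $\mathfrak L^{(2,\lambda)}$*, Ann. Mat. Pura Appl. 69 (1965), 321–381.

[DK] H. Dong, D. Kim, *On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights*, Trans. Amer. Math. Soc. 370 (2018), 5081–5130.

[F] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[H] Q. Huang, *Estimates on the generalized Morrey spaces $L^{2,\lambda}_\varphi$ and $BMO_\psi$ for linear elliptic systems*, Indiana Univ. Math. J. 45 (1996), 397–439.

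[J] D. Jerison, *The Poincaré inequality for vector fields satisfying Hörmander's condition*, Duke Math. J. 53 (1986), 503–523.

[K] N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007), 453–475.

[N] L. Nguyen, *Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients*, arXiv:2204.12958.
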